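\documentclass[onecolumn,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tM}{\tilde M}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tf}{\tilde f}
\newcommand{\rt}{\tilde r}

\begin{document}

\title{Sharp Threshold for Overcharging Black Holes in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the claim of Lin and Ning that the weak cosmic censorship conjecture (WCCC) can fail for Reissner-Nordstr\"om black holes in de Sitter space (RN-dS), we solve Wald's gedanken experiment for these black holes at finite amplitude, in every dimension $d\ge4$. We assume the null energy condition and that the geometry settles to some RN-dS solution. The process need not be small or symmetric, and the horizon may develop caustics. We find that a solution without a black hole horizon can be the outcome if and only if its only horizon is no larger than the initial event horizon. As a result, a black hole can be driven past the extremal bound if and only if it is larger than the ultracold one. In four dimensions this means that its area exceeds $2\pi/\Lambda$. Necessity follows from a sharp Penrose-type inequality on light cones, and sufficiency from exact solutions with positive energy density. The exterior of these solutions collapses to a Cauchy horizon, so they violate WCCC in the sense of the gedanken experiment and leave open its formulation for generic regular data. We also show that the perturbative violation reported by Lin and Ning is an exchange of the labels of two horizons.
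\end{abstract}

\maketitle

\section{Introduction}

The weak cosmic censorship conjecture (WCCC) asks that singularities be hidden from distant observers \cite{Penrose69}. Wald proposed to test it by feeding a black hole with charged matter and asking whether the geometry left outside can be a solution with no black hole horizon \cite{Wald74}. For Kerr-Newman black holes, Sorce and Wald showed that the null energy condition (NEC) prevents this through second order in the perturbation \cite{SorceWald}. A positive cosmological constant $\Lambda$ gives reason to ask the question again, since the quasinormal spectrum indicates that strong cosmic censorship (SCC) fails for near-extremal Reissner-Nordstr\"om black holes in de Sitter space (RN-dS) \cite{Cardoso,Dias}.

Lin and Ning \cite{LinNing} required the total area of the event and cosmological horizons not to decrease. They concluded from a second-order calculation that WCCC can fail near extremality, and suggested a correlation with the failure of SCC. They also noted that the first law gives the opposite answer. Other work supports the first law. Test fields cannot destroy extremal de Sitter black holes \cite{Natario}, and Yoshida and Yoshimura found no overcharging in a de Sitter version of the Sorce-Wald analysis \cite{YY}. Arguments from the second law protect a broad class of near-extremal black holes at second order \cite{Wu} and at all orders \cite{LuWuLu}.

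The work closest to ours is that of Furugori, Yoshida and Yoshimura \cite{FYY}. They observe that infalling matter turns a section of the horizon into a trapped surface, which cannot lie in a static region \cite{MarsSenovilla}. For small perturbations this surface is inside the final cosmological horizon, so a superextremal RN-dS outcome is excluded. All these results are perturbative. At the other boundary of the parameter space, where the event and cosmological horizons meet, Brill, Horowitz, Kastor and Traschen \cite{BHKT} showed that the maximal mass of a $Q=M$ black hole can be exceeded, with a naked singularity appearing behind a Cauchy horizon. These works leave open whether the extremal bound survives at finite amplitude, and which outcomes a given black hole can have.

In this paper we answer both questions. Consider an RN-dS black hole in $d=n+2\ge4$ dimensions, with parameters $(M,Q)$ and event horizon radius $r_+$. Let $(\tM,\tQ)$ be an RN-dS solution with a naked singularity and a single horizon, at $r=\rt$. We show that it can be the outcome of the experiment if and only if
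\begin{equation}\label{main}
\rt\le r_+\,,\qquad\text{equivalently}\qquad
\tM-M\ \ge\ \frac{\tQ^2-Q^2}{2\,r_+^{\,n-1}}\,.
\end{equation}
It follows that a superextremal outcome is possible if and only if $r_+$ exceeds the radius of the ultracold solution, whose three horizons coincide. In four dimensions the condition is
\begin{equation}\label{area}
4\pi r_+^2>\frac{2\pi}{\Lambda}\,,
\end{equation}
which is half the largest area that a black hole can have. Smaller black holes, including all extremal ones, cannot be made superextremal by any amount of matter. Larger ones can, even if they start neutral.

We take from Ref.~\cite{FYY} the idea of following the generators of the initial horizon. At finite amplitude they can end up beyond the final cosmological horizon, where trapped surfaces do exist. The new step is to keep track of their area and to prove a sharp lower bound on the area of a trapped cut. No definition of mass at infinity is needed.

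The paper is organized as follows. Section~\ref{sec2} describes the horizons of RN-dS. In Sec.~\ref{sec3} we reexamine the criterion of Ref.~\cite{LinNing}, define the experiment and prove that \eqref{main} is necessary. In Sec.~\ref{sec4} we prove that it is sufficient and derive the threshold. Section~\ref{sec5} discusses the meaning and limits of the violation. Appendix~\ref{app} proves an inequality on the sphere.

\section{Horizons of RN black holes in de Sitter space}\label{sec2}

We set the de Sitter radius to one, so that $\Lambda=n(n+1)/2$, and write $\sigma$ for the metric of the unit sphere $S^n$. In ingoing coordinates the RN-dS metric is
\begin{equation}\label{metric}
ds^2=-f\,dv^2+2\,dv\,dr+r^2\sigma\,,\qquad
f(r)=1-\frac{2M}{r^{n-1}}+\frac{Q^2}{r^{2n-2}}-r^2\,.
\end{equation}
The geometry depends only on $M$ and $Q^2$, and we do not distinguish outcomes that differ in the sign of the charge. The horizon structure is well known \cite{Romans,BrillHayward}. To put it in the form we need, write
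\begin{equation}
f=\frac{2\,[\,m_Q(r)-M\,]}{r^{n-1}}\,,\qquad
m_Q(r)=\frac12\Big(r^{n-1}+\frac{Q^2}{r^{n-1}}-r^{n+1}\Big)\,.
\end{equation}
Then
\begin{equation}\label{mprime}
m_Q'(r)=\frac{n-1}{2r^n}\,\big[\,q(r)-Q^2\,\big]\,,\qquad
q(r)=r^{2n-2}\Big(1-\frac{r^2}{r_N^2}\Big)\,.
\end{equation}
The function $q$ increases up to $r=r_U$, decreases afterwards and vanishes at $r=r_N$, where
\begin{equation}
r_N^2=\frac{n-1}{n+1}\,,\qquad r_U^2=\frac{(n-1)^2}{n(n+1)}\,.
\end{equation}
These are the radii of the neutral Nariai solution and of the ultracold solution. We put $Q_U^2=q(r_U)$. In four dimensions $r_N^2=1/3$, $r_U^2=1/6$ and $Q_U^2=1/12$.

For $Q^2\le Q_U^2$ the equation $q(r)=Q^2$ has roots $e_1\le r_U\le e_2\le r_N$. The function $m_Q$ increases between them and decreases elsewhere. The extremal and Nariai masses are
\begin{equation}
M_{\rm ext}(Q)=m_Q(e_1)\,,\qquad M_{\rm Nar}(Q)=m_Q(e_2)\,,
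\end{equation}
with $e_1=0$ and $M_{\rm ext}=0$ when $Q=0$. A black hole has $M>0$ and $M_{\rm ext}\le M<M_{\rm Nar}$. Its horizons obey $r_-\le e_1\le r_+<e_2<r_c$, where $r_-$ is absent if $Q=0$. Thus every black hole satisfies
\begin{equation}\label{bh}
r_+<r_N\,,\qquad Q^2\le q(r_+)\,.
\end{equation}

We mark the quantities of the final solution with a tilde. We call that solution \emph{naked} if $\tf>0$ for $r<\rt$ and $\tf<0$ for $r>\rt$, for some $\rt>0$, and $r=0$ is singular. Apart from the ultracold solution, there are three kinds:
\begin{itemize}
\item[(i)] \emph{superextremal} solutions, with $\tQ^2\le Q_U^2$ and $\tM<M_{\rm ext}(\tQ)$;
\item[(ii)] \emph{super-Nariai} solutions, with $0<\tQ^2\le Q_U^2$ and $\tM>M_{\rm Nar}(\tQ)$;
\item[(iii)] solutions with $\tQ^2>Q_U^2$, for which no extremal mass is defined.
\end{itemize}
By \emph{overcharging} we mean producing an outcome of the first kind, which is the case examined in Refs.~\cite{LinNing,FYY}. For such an outcome $m_{\tQ}\ge M_{\rm ext}(\tQ)>\tM$ on $(0,\tilde e_2]$, and therefore
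\begin{equation}\label{super}
\rt>\tilde e_2\ge r_U\,.
\end{equation}
For any naked solution, $\rt\le r_+$ is equivalent to $\tM\ge m_{\tQ}(r_+)$. Since $M=m_Q(r_+)$, the two forms of \eqref{main} agree.

\section{WCCC and the focusing of the horizon}\label{sec3}

\subsection{The second-law discriminant}\label{sec3a}

Lin and Ning work with $n=2$ and use two zeros $x<y$ of $f$ as parameters. They identify these with $r_+$ and $r_c$, and infer a violation of WCCC when a perturbation makes
\begin{equation}
W=x+y-\sqrt{1-2x^2}
\end{equation}
negative. The meaning of this sign can be found exactly. The conditions $f(x)=f(y)=0$ give
\begin{equation}\label{MQxy}
2M=(x+y)(1-x^2-y^2)\,,\qquad Q^2=xy\,(1-x^2-xy-y^2)\,,
\end{equation}
and hence
\begin{equation}
r^2f(r)=-(r-x)(r-y)\,p(r)\,,\qquad p(r)=r^2+(x+y)\,r-\frac{Q^2}{xy}\,.
\end{equation}
For $Q^2>0$ the quadratic $p$ has exactly one positive zero $z$. So there are three horizons, counted with multiplicity, whatever the sign of $W$. Moreover
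\begin{equation}
p(x)=(x+y)^2-(1-2x^2)=W\,\big(x+y+\sqrt{1-2x^2}\,\big)\,,
\end{equation}
so $W<0$ means exactly that $z>x$. Near the extremal line, the perturbed solution is then an ordinary black hole with Cauchy horizon $x$ and event horizon $z$. This removes the conflict between the first and second laws noted in Ref.~\cite{LinNing}. A naked solution has only one horizon, so it cannot be described by two real radii, and a different method is needed.

\subsection{The experiment at finite amplitude}

An \emph{experiment with outcome} $(\tM,\tQ)$ is a smooth, globally hyperbolic spacetime region with the following three properties.

\smallskip\noindent
(A) \emph{Initial state.} There is a closed, acausal, spacelike $n$-surface $\Sigma$ with a future null normal of expansion $\theta\le0$. We write its area as $|S^n|\,r_\Sigma^n$. For an RN-dS black hole, $\Sigma$ is a section of the event horizon before the infall, and $r_\Sigma=r_+$. Let $c_y(s)$ be the null geodesic that leaves $y\in\Sigma$ along this normal. The \emph{front} is the set of points $c_y(s)$, $s>0$, that are not in $I^+(\Sigma)$. It is the continuation of the initial horizon.

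\smallskip\noindent
(B) \emph{Energy condition.} The NEC holds on the front, so that ${\rm Ric}(\dot c_y,\dot c_y)\ge0$ there.

\smallskip\noindent
(C) \emph{Final state.} There is a sequence of charts $(v,r,x)$, with $x\in S^n$ and $-\partial_r$ future directed, in which the metric has the Gaussian null form
\begin{equation}\label{gauss}
ds^2=-F\,dv^2+2\,dv\,dr+2\beta_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B\,.
\end{equation}
In the $j$th chart the front meets the ingoing null hypersurface $v=0$ in an acausal cut $S_j=\{r=R_j(x)\}$. The points of this hypersurface with $r>R_j(x)$ are outside $J^+(\Sigma)$. The functions $R_j$ are continuous and take values in a fixed interval $[a,b]$ with $a>0$. Finally, with norms taken with respect to $\sigma$,
\begin{equation}\label{settle}
\varepsilon_j=\sup_{S_j}\Big(|F-\tf|+|\beta|+|\gamma-r^2\sigma|
+|\partial_v\ln\sqrt\gamma\,|+\Big|\partial_r\ln\sqrt\gamma-\frac nr\Big|\Big)\ \longrightarrow\ 0\,.
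\end{equation}

Condition (C) plays the role of the final-state assumption of Refs.~\cite{SorceWald,FYY}. It says that the matter has crossed the front or dispersed, and that the geometry at the front approaches \eqref{metric}. Decaying tails of radiation are allowed. If the final solution is reached exactly at a finite time, one chart can be used for all $j$. The form \eqref{gauss} is a choice of gauge near an ingoing null hypersurface. We assume no symmetry or smallness of the process, and the cuts need not be smooth or nearly round.

\subsection{Late cuts of the front}

First consider a smooth graph $r=R(x)$ in $v=0$. Its tangent vectors are $e_A=\partial_A+(\partial_AR)\,\partial_r$, and its induced metric is $\gamma_{AB}$ evaluated on the graph. The conditions $g(k,e_A)=g(k,k)=0$ give the outgoing null normal
\begin{equation}
k=\partial_v+X^Ae_A+\tfrac12\big(F+|X|_\gamma^2\big)\,\partial_r\,,\qquad
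X^A=-\gamma^{AB}(\partial_BR+\beta_B)\,.
\end{equation}
Since $dv(e_A)=0$, the tangential divergences of $\partial_v$ and $\partial_r$ are $\partial_v\ln\sqrt\gamma$ and $\partial_r\ln\sqrt\gamma$. Since $\partial_r$ is normal to the graph, the derivative of its coefficient does not contribute. The expansion of $k$ is therefore
\begin{equation}\label{theta}
\theta[R]={\rm div}\,X+\partial_v\ln\sqrt\gamma+\tfrac12\big(F+|X|_\gamma^2\big)\,\partial_r\ln\sqrt\gamma\,,
\end{equation}
where div is the intrinsic divergence of the graph.

At finite amplitude the front generally has caustics. We handle them with support functions, as in the proof of the area theorem in Ref.~\cite{CDGH}.

\begin{lemma}\label{lem1}
Let $S=\{r=R(x)\}$ be one of the cuts in {\rm(C)}. Then $R$ is Lipschitz, ${\rm Area}(S)\le{\rm Area}(\Sigma)$, and
\begin{equation}\label{integrated}
\int_S\Big[\partial_v\ln\sqrt\gamma+\tfrac12\big(F+|X|_\gamma^2\big)\,\partial_r\ln\sqrt\gamma\,\Big]\,dA\ \le\ 0\,.
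\end{equation}
\end{lemma}

\begin{proof}
\emph{Generators.} Let $K=\{(y,s):c_y(s)\in S\}$. The corresponding geodesic segments lie in the compact set $J^+(\Sigma)\cap J^-(S)$. Each inextendible $c_y$ leaves this set, so $s$ is bounded on $K$ locally uniformly in $y$. Also $S\cap\Sigma=\emptyset$, because $\Sigma$ is acausal. Hence $K$ is compact. Since $S$ is acausal, the projection $K\to\Sigma$ is injective.

At a point of $K$ the geodesic is transverse to $v=0$. Otherwise it would run along $-\partial_r$, and its earlier points would have $r>R(x)$ while lying in $J^+(\Sigma)$. Near $K$ the set $Z=\{(y,s):v(c_y(s))=0\}$ is thus a smooth $n$-manifold, locally diffeomorphic to $\Sigma$. Denote the coordinates $(r,x)$ of $c_y(s)$ by $(\varrho,\omega)$. These are smooth maps on $Z$, with $\omega(K)=S^n$ and $\varrho=R\circ\omega$ on $K$.

\emph{Area.} For $(y,s)\in K$ the point $c_y(s)$ is not in $I^+(\Sigma)$, so $\Sigma$ has no focal point before it \cite{HawkingEllis}. The Raychaudhuri equation with (A) and (B) gives $\theta\le0$ on $[0,s)$. The ratio $J$ of the area element of the congruence at $s$ to its initial value therefore obeys $J\le1$. Adding multiples of $\dot c_y$ to the Jacobi fields does not change their inner products, and the metric on $v=0$ is $\gamma_{AB}dx^Adx^B$. So $J$ is also the Jacobian of $\omega$, measured with $\gamma$ on the target and with the metric of $\Sigma$ on $Z$. The area formula gives
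\begin{equation}
{\rm Area}(S)\le\int_KJ\,dA_\Sigma\le{\rm Area}(\Sigma)\,.
\end{equation}

\emph{Regularity.} For $(y,s)\in K$ and small $\delta>0$, the future light cone of $c_y(s-\delta)$ is smooth near $c_y(s)$ and transverse to $\partial_r$. It meets $v=0$ in a local graph $r=\psi(x)$. The cone lies in $J^+(\Sigma)$, so $\psi\le R$, with equality at $\omega(y,s)$. By compactness of $K$, the second derivatives of these functions $\psi$ can be bounded uniformly. A continuous function with such lower supports at every point is semiconvex, that is, locally the sum of a convex and a smooth function. Hence $R$ is Lipschitz and, by Alexandrov's theorem, twice differentiable almost everywhere. Its distributional Hessian is a measure whose singular part is nonnegative.

\emph{Expansion.} By Sard's theorem, almost every $x$ is a regular value of $\omega$. Take such an $x$ at which $R$ is twice differentiable, and a preimage in $K$. There $J\ne0$, so the endpoint is not focal. The function $\psi=\varrho\circ\omega^{-1}$ then defines a smooth local section of the congruence, with $\theta[\psi]\le0$. Again $\psi\le R$ with equality at $x$, so $dR=d\psi$ and ${\rm Hess}\,R\ge{\rm Hess}\,\psi$ at $x$. Second derivatives enter \eqref{theta} only through $-\gamma^{AB}\partial_A\partial_BR$. Thus $\theta[R]\le\theta[\psi]\le0$ almost everywhere. The singular part of the Hessian also contributes with a nonpositive sign, so $\theta[R]\,dA$ is a nonpositive measure. The divergence in \eqref{theta} integrates to zero over $S^n$, which leaves \eqref{integrated}.
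\end{proof}

\subsection{A Penrose-type inequality and the necessary condition}

Let $\av{\cdot}$ be the average over the unit sphere and $\nabla$ its gradient. In the exact metric \eqref{metric}, the left side of \eqref{integrated} is a positive multiple of $\av{R^{n-1}f(R)+R^{n-3}|\nabla R|^2}$. For $\Lambda=0$, bounding this in terms of the area is the classical Penrose inequality on a light cone \cite{Penrose73,Tod}; see Ref.~\cite{MarsSoria} for more general null hypersurfaces. For $\Lambda>0$ there is an extra term $-\av{R^{n+1}}$, which is unbounded below at fixed area. The gradient term controls it for all areas up to the Nariai value.

\begin{lemma}\label{lem2}
Let $R>0$ be Lipschitz on $S^n$, with area radius $\rho=\av{R^n}^{1/n}\le r_N$. Then, for all $M$ and $Q$,
\begin{equation}\label{penrose}
\av{R^{n-1}f(R)+R^{n-3}|\nabla R|^2}\ \ge\ \rho^{n-1}f(\rho)\,.
\end{equation}
\end{lemma}

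\begin{proof}
Put $E=\av{R^{n-1}+R^{n-3}|\nabla R|^2}$. The difference of the two sides is
\begin{equation}\label{diff}
\big(E-\rho^{n-1}\big)-\big(\av{R^{n+1}}-\rho^{n+1}\big)+Q^2\big(\av{R^{1-n}}-\rho^{1-n}\big)\,.
\end{equation}
The second and third brackets are nonnegative by Jensen's inequality. In Appendix~\ref{app} we prove
\begin{equation}\label{GN}
E-\rho^{n-1}\ \ge\ \frac{r_N^2}{\rho^2}\,\big(\av{R^{n+1}}-\rho^{n+1}\big)\,.
\end{equation}
For $\rho\le r_N$ the first bracket in \eqref{diff} is therefore at least as large as the second.
\end{proof}

In four dimensions it follows that any weakly outer trapped cut of an ingoing cone of RN-dS, with area ${\cal A}\le4\pi/\Lambda$, obeys
\begin{equation}
M\ \ge\ \sqrt{\frac{\cal A}{16\pi}}\,\Big(1+\frac{4\pi Q^2}{\cal A}-\frac{\Lambda {\cal A}}{12\pi}\Big)\,.
\end{equation}
Equality holds on a horizon. We now combine the two lemmas.

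\begin{theorem}\label{thm1}
In any experiment with $r_\Sigma<r_N$, there is a radius $\rho\in(0,r_\Sigma]$ with $\tf(\rho)\le0$. In particular, every naked outcome of an RN-dS black hole satisfies $\rt\le r_+$.
\end{theorem}

\begin{proof}
Let $c$ denote constants that depend only on $n,a,b,\tM,\tQ$. For large $j$, Eq.~\eqref{settle} gives
\begin{equation}
|X|_\gamma^2\ge(1-c\,\varepsilon_j)\,R_j^{-2}|\nabla R_j|^2-c\,\varepsilon_j
\end{equation}
on $S_j$. The area element is $R_j^n[1+O(\varepsilon_j)]$ times that of $\sigma$, and $\partial_r\ln\sqrt\gamma=(n/R_j)[1+O(\varepsilon_j)]$. Inserting these in \eqref{integrated}, we obtain
\begin{equation}
\av{R_j^{n-1}\tf(R_j)}+(1-c\,\varepsilon_j)\av{R_j^{n-3}|\nabla R_j|^2}\le c\,\varepsilon_j\,.
\end{equation}
The first term is bounded, because $a\le R_j\le b$. The gradient term is then bounded too, and the factor $1-c\,\varepsilon_j$ can be dropped after increasing $c$.

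By the area bound of Lemma~\ref{lem1}, the radii $\rho_j=\av{R_j^n}^{1/n}$ satisfy $\rho_j\le(1+c\,\varepsilon_j)\,r_\Sigma<r_N$ for large $j$. Lemma~\ref{lem2} now gives $\rho_j^{n-1}\tf(\rho_j)\le c\,\varepsilon_j$. Any limit point $\rho$ of the $\rho_j$ lies in $[a,r_\Sigma]$ and has $\tf(\rho)\le0$. For an RN-dS black hole, $r_\Sigma=r_+<r_N$ by \eqref{bh}. For a naked outcome, $\tf(\rho)\le0$ means $\rt\le\rho$.
\end{proof}

The theorem uses only the area of $\Sigma$ and the sign of its expansion. It therefore also applies to an initial black hole that is rotating or dynamical.

\section{Violations of WCCC at finite amplitude}\label{sec4}

\subsection{Exact solutions}

Every naked outcome that Theorem~\ref{thm1} allows does occur. To show this we use the charged null dust solution of Bonnor and Vaidya \cite{BonnorVaidya}, with a cosmological constant.

\begin{theorem}\label{thm2}
Given an RN-dS black hole and a naked solution with $\rt\le r_+$, there is a smooth experiment that turns the first into the second. Its matter is charged null dust, which obeys the dominant energy condition from the front out to a radius beyond $r_c$. If the outcome is superextremal, this condition holds everywhere on and outside the front.
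\end{theorem}

\begin{proof}
Let $\chi(v)$ increase from $0$ for $v\le0$ to $1$ for $v\ge T$, with $\sqrt\chi$ and $\sqrt{1-\chi}$ smooth. Take
\begin{equation}\label{vaidya}
ds^2=-F\,dv^2+2\,dv\,dr+r^2\sigma\,,\qquad F(v,r)=(1-\chi)\,f(r)+\chi\,\tf(r)\,.
\end{equation}
This is \eqref{metric} with $M(v)=(1-\chi)M+\chi\tM$ and $Q(v)^2=(1-\chi)Q^2+\chi\tQ^2$, and $Q(v)$ is smooth. It solves the Einstein-Maxwell equations with a radial electric field proportional to $Q(v)/r^n$. The source is ingoing charged null dust with stress tensor $\mu\,dv\otimes dv$, where
\begin{equation}\label{density}
8\pi G\,\mu=-\frac{n}{2r}\,\partial_vF=\frac{n\,\chi'(v)}{2r}\,\big[\,f(r)-\tf(r)\,\big]\,.
\end{equation}

Let $\Sigma$ be a sphere $r=r_+$ at some $v<0$. Future directed causal curves obey $dv\ge0$ and $dr\le\frac12F\,dv$. Hence the front is the solution of $dr/dv=F/2$ that starts on $\Sigma$, and no point outside it is in $J^+(\Sigma)$. Since $F(v,r_+)=\chi\tf(r_+)\le0$, the front stays in $r\le r_+$.

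Suppose first that $\rt<r_+$. On $[r_+,r_c]$ we have $\tf<0\le f$. Thus $f>\tf$ on $[r_+-\delta,r_c+\delta]$ for some $\delta>0$, and $\mu\ge0$ there. On this interval $F$ is bounded independently of $T$. For small $T$ the front therefore stays above $r_+-\delta$ until $v=2T$, and all the dust crosses it with nonnegative density. If instead $\rt=r_+$, the front is $r=r_+$, and the same comparison gives $\mu\ge0$ on $[r_+,r_c+\delta]$. In both cases $F<0$ on the cylinder $r=r_c+\delta$. This cylinder is thus spacelike, and the incoming dust can be prescribed on it.

A double-null rectangle around the front, from just before $\Sigma$ to just after $v=2T$, is globally hyperbolic and satisfies (A) and (B). The round cut at $v=2T$ gives (C) with $\varepsilon_j=0$.

For a superextremal outcome, $r_+\ge\rt>\tilde e_2$ by \eqref{super}. Then \eqref{bh} gives $Q^2\le q(r_+)<\tQ^2$, and \eqref{main} gives $\tM>M$. The function
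\begin{equation}
r^{2n-2}(f-\tf)=2(\tM-M)\,r^{n-1}-(\tQ^2-Q^2)
\end{equation}
is therefore increasing, and $\mu\ge0$ at all larger radii.
\end{proof}

When $\tQ^2>Q^2$, the expression \eqref{density} changes sign at a smaller radius. Ori showed that the physical dust turns around there and keeps a positive density \cite{Ori}. For $\rt<r_+$ this happens strictly behind the front, from where no signal returns, so it does not affect the exterior.

Massive dust works as well. For a thin shell with $(M,Q)$ inside and $(\tM,\tQ)$ outside, the junction condition \cite{Israel} is $w-\tilde w=m_s/r^{n-1}$. Here $w^2=f+\dot r^2$, $\tilde w^2=\tf+\dot r^2$, and $m_s>0$ is proportional to the rest mass. The solution is
\begin{equation}
w,\ \tilde w=\frac{r^{n-1}(f-\tf)}{2m_s}\pm\frac{m_s}{2r^{n-1}}\,.
\end{equation}
For $\rt<r_+$ and small $m_s$, both are large and positive on $[r_+-\delta,r_c+\delta]$. The shell thus falls through the horizon without turning.

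\subsection{The threshold for overcharging}

Theorems~\ref{thm1} and \ref{thm2} establish \eqref{main}. We now apply it to the extremal bound.

\begin{theorem}\label{thm3}
An RN-dS black hole has a superextremal outcome if and only if $r_+>r_U$. In that case its superextremal outcomes include an open set of parameters.
\end{theorem}

\begin{proof}
A superextremal outcome has $r_U<\rt\le r_+$ by \eqref{super} and Theorem~\ref{thm1}. Conversely, let $r_+>r_U$. By \eqref{mprime} the function $m_{Q_U}$ is strictly decreasing, so $m_{Q_U}(r_+)<m_{Q_U}(r_U)=M_{\rm ext}(Q_U)$. By continuity the window
\begin{equation}\label{window}
m_{\tQ}(r_+)\le\tM<M_{\rm ext}(\tQ)
\end{equation}
is nonempty for all $\tQ^2$ slightly below $Q_U^2$. Every point of it is an outcome, by Theorem~\ref{thm2}.
\end{proof}

For $n=2$ we have $4\pi r_U^2=2\pi/\Lambda$, which gives \eqref{area}. In this case the window can be made explicit. The extremal solution with double horizon $e$ has $\tQ^2=e^2(1-3e^2)$ and cosmological radius $\sqrt{1-2e^2}-e$. The window \eqref{window} is nonempty exactly when $r_+$ exceeds that radius, that is, when
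\begin{equation}
e_*^2\,(1-3e_*^2)<\tQ^2\le\frac1{12}\,,\qquad e_*=\frac{\sqrt{3-2r_+^2}-r_+}{3}\,.
\end{equation}
As an example, take the neutral black hole with $r_+=1/2$ and $M=3/16$. Choose $e=2/5$, so that $\tQ^2=0.0832$. The window is then exactly $0.2707\le\tM<0.272$.

The boundary case $\rt=r_+$ shows how these processes avoid the perturbative theorems. The radius $r_+$ is a zero of $F$ at all times, and $\partial_rF(v,r_+)$ has the sign of $q(r_+)-Q(v)^2$. As the charge grows this sign changes. For $r_+>r_U$ the change takes place on the Nariai line, and $r_+$ turns from the event horizon into the cosmological horizon. The parameters cross the extremal line only afterwards, when the two remaining zeros of $F$ merge behind the front. An expansion about an extremal \emph{event} horizon does not see this.

The amount of matter needed can be small. Take $r_+=r_U+\eta$ and $Q^2=q(r_+)-\eta^2$ with small $\eta>0$. Since $q'(r_U)=0$, both this black hole and the window \eqref{window} at $\tQ=Q_U$ lie within $O(\eta^2)$ of the ultracold point. So there are near-extremal black holes that are overcharged by arbitrarily small changes of mass and charge, and the perturbative protection is not uniform along the extremal line.

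A small black hole, by contrast, is far from every naked outcome. Any such outcome has $\rt\le r_+<r_N$, and hence
\begin{equation}
\tM>m_{\tQ}(r_N)\ge m_0(r_N)=\frac{r_N^{\,n-1}}{n+1}\,.
\end{equation}
For $n=2$ the bound is $1/(3\sqrt3)\approx0.192$. The extremal black hole with $Q=0.1$ considered in Ref.~\cite{LinNing} has $M\approx0.1$. It can never become superextremal, and it must nearly double its mass to reach a naked solution of the other two kinds.

\subsection{Exposing the singularity}

An experiment constrains the geometry only on and outside the front. For one family of outcomes we can also follow the solution down to $r=0$. Let $\tQ=Q\ne0$ and $\tM>M_{\rm Nar}(Q)$. The dust is then neutral, and \eqref{density} is nonnegative for all $r>0$.

The zero $\rt$ is simple. Put $\kappa=-\tf'(\rt)/2>0$, and let $h(r)$ be a solution of $h'=-2\kappa h/\tf$ that is smooth and increasing through $h(\rt)=0$. For $v>T$ define $V=-e^{-\kappa v}$ and $UV=h(r)$. The metric becomes
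\begin{equation}
ds^2=\frac{\tf}{\kappa^2h}\,dU\,dV+r^2\sigma\,,
\end{equation}
which extends analytically through $V=0$. An outgoing ray with $r<\rt$ has constant $U>0$. It crosses $V=0$ and reaches future infinity ${\cal I}^+$ at $UV=h(\infty)$.

From any event of \eqref{vaidya}, a signal can follow an ingoing ray to a small radius at which $F>0$ for all $v$. It can wait there until $v>T$ and then leave along such an outgoing ray. Outgoing rays also start at $r=0$, because $dv/dr=2/\tf$ is integrable there. Hence the singularity and the whole former interior of the black hole are visible from ${\cal I}^+$. This is the counterpart, for a single black hole and neutral radiation, of the overmassive collisions of Ref.~\cite{BHKT}.

Overcharging cannot uncover the original singularity in this way. Theorem~\ref{thm1} also applies when $\Sigma$ is a section of the outgoing inner horizon. Since $r_-<r_U$, the geometry on the continuation of that horizon never settles to a superextremal solution.

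\section{Conclusion and Discussion}\label{sec5}

We have found all naked RN-dS outcomes of Wald's gedanken experiment, as defined by (A)--(C), for every RN-dS black hole in $d\ge4$. They are given by \eqref{main}. Its linearization, $\delta M\ge Q\,\delta Q/r_+^{n-1}$, is the first-law inequality. The extremal bound holds at any amplitude for $r_+\le r_U$ and can be violated for every $r_+>r_U$.

The total horizon area, evaluated on the initial and final solutions as in Ref.~\cite{LinNing}, does not decide the question. It is not monotonic under the NEC. For $n=2$ and $Q=0$, Eq.~\eqref{MQxy} gives $r_+^2+r_c^2=1-r_+r_c$ and $2M=r_+r_c\sqrt{1+r_+r_c}$, so the sum decreases when the black hole absorbs neutral radiation. Applied to a naked outcome, that criterion would require $\rt^2\ge r_+^2+r_c^2$, which Theorem~\ref{thm1} forbids.

We can also compare the regimes for WCCC and SCC, because our threshold involves only the parameters of the black hole. The violations of SCC found in Refs.~\cite{Cardoso,Dias} lie next to the extremal line. Near any point of that line other than the ultracold one, $r_+<r_U$, and overcharging is impossible. A neutral black hole with $r_+>r_U$ can be overcharged, although it has no Cauchy horizon. Neither regime contains the other.

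The violation has a limited meaning. In the solutions of Theorem~\ref{thm2} the region outside the front ends up with $\tf<0$. It is contracting, and no static patch survives around the matter. Some such behavior is unavoidable, since the proof of Theorem~\ref{thm1} shows that the limiting area radius of the front is at least $\rt$. The contracting region ends on a Cauchy horizon, and a singularity is seen only beyond it, as in Ref.~\cite{BHKT}. We have not studied the stability of that horizon. Our results settle the gedanken experiment, and we do not claim a counterexample to WCCC for generic regular initial data.

We have also taken the outcome to be nonrotating. It is natural to expect that a naked Kerr-Newman-de Sitter outcome requires its only horizon to have no more area than the initial event horizon. A proof along the present lines would need a rotating version of Lemma~\ref{lem2}.

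\appendix

\section{An inequality on the sphere}\label{app}

Here we prove \eqref{GN}. With $N=n+1$, so that $r_N^2=1-2/N$, it reads
\begin{equation}\label{A1}
\rho^2E-\frac2N\,\rho^{N}\ \ge\ \Big(1-\frac2N\Big)\av{R^{N}}\,.
\end{equation}
In terms of $R^{(n-1)/2}$ this is a Gagliardo-Nirenberg inequality with the exponents of Del Pino and Dolbeault \cite{DD}, and $E$ is proportional to the energy in Case's weighted Yamabe quotient with $m=1$ \cite{Case}. The method is the fast diffusion argument of Refs.~\cite{Demange,ST}. We claim no novelty for it, and give the details for the form that we need.

By approximation we may take $R$ smooth. Let $P=1/R$ evolve by
\begin{equation}
\partial_tP=P\,\Delta P-N\varphi\,,\qquad\varphi=|\nabla P|^2\,,
\end{equation}
which is equivalent to $\partial_tP^{-N}=(N/n)\,\Delta P^{-n}$. By the maximum principle $P$ stays between its initial extrema. The equation is thus uniformly parabolic and has a smooth solution for all $t\ge0$. Define
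\begin{equation}
A=\av{P^{-n}}=\rho^n\,,\qquad B=\av{P^{1-n}}\,,\qquad I=\av{P^{-N}\varphi}\,,
\end{equation}
so that $E=B+I$. Integration by parts gives $\frac{d}{dt}\av{P^{-k}}=k(N-k)\av{P^{-k-1}\varphi}$ for every $k$. Hence $\av{R^N}$ is conserved, and
\begin{equation}\label{AB}
\dot A=nI\,,\qquad \dot B=2(n-1)\av{P^{-n}\varphi}\,.
\end{equation}

For any vector field $Y$ we have
\begin{equation}\label{parts}
\av{P^{-N}\,\nabla P\cdot Y}=\frac1n\av{P^{-n}\,{\rm div}\,Y}\,.
\end{equation}
Using this with $Y=\nabla\varphi$ and with $Y=(\Delta P)\nabla P$, we find
\begin{align}
\dot I&=\frac Nn\av{P^{-n}\Delta\varphi}+2\av{P^{-N}\,\nabla P\cdot\nabla(P\Delta P-N\varphi)}\nonumber\\
&=-\frac Nn\av{P^{-n}\big(\Delta\varphi-2\nabla P\cdot\nabla\Delta P\big)}+\frac2n\av{P^{-n}(\Delta P)^2}\,.
\end{align}
Bochner's formula on the unit sphere gives
\begin{equation}
\Delta\varphi-2\nabla P\cdot\nabla\Delta P=2|\nabla^2P|^2+2(n-1)\varphi\ \ge\ \frac2n(\Delta P)^2+2(n-1)\varphi\,.
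\end{equation}
Adding $\dot B$ from \eqref{AB}, we obtain
\begin{equation}
\dot E\ \le\ -\frac2{n^2}\av{P^{-n}(\Delta P)^2}-\frac{2(n-1)}n\av{P^{-n}\varphi}\ \le\ -\frac{2I^2}{A}\,.
\end{equation}
The last step uses the Cauchy-Schwarz inequality and $\av{P^{-n}\Delta P}=nI$, which is \eqref{parts} with $Y=\nabla P$.

The left side of \eqref{A1} is $\Phi=A^{2/n}E-(2/N)A^{N/n}$. It satisfies
\begin{equation}
\dot\Phi\ \le\ 2IA^{2/n-1}\big(E-I-A^{(n-1)/n}\big)=2IA^{2/n-1}\big(B-A^{(n-1)/n}\big)\ \le\ 0\,,
\end{equation}
because $\av{R^{n-1}}\le\av{R^n}^{(n-1)/n}$.

Since $A$ is bounded and $\dot A=nI\ge0$, there are times $t_j\to\infty$ with $I(t_j)\to0$. By the Poincar\'e inequality and the uniform bounds on $R$, a subsequence of $R(t_j)$ converges in $L^2$ to a constant $R_\infty$. The averages of all powers of $R$ converge along it, so $R_\infty^N=\av{R^N}$. Using $E\ge B$, we conclude that
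\begin{equation}
\Phi(0)\ \ge\ \lim_{j\to\infty}\Big(A^{2/n}B-\frac2N\,A^{N/n}\Big)\Big|_{t_j}=\Big(1-\frac2N\Big)\av{R^N}\,,
\end{equation}
which is \eqref{A1}.

\begin{thebibliography}{99}

\bibitem{Penrose69} R.~Penrose, Gravitational collapse: The role of general relativity, Riv. Nuovo Cim. \textbf{1}, 252 (1969).

\bibitem{Wald74} R.~M.~Wald, Gedanken experiments to destroy a black hole, Ann. Phys. \textbf{82}, 548 (1974).

\bibitem{SorceWald} J.~Sorce and R.~M.~Wald, Gedanken experiments to destroy a black hole. II, Phys. Rev. D \textbf{96}, 104014 (2017).

\bibitem{Cardoso} V.~Cardoso, J.~L.~Costa, K.~Destounis, P.~Hintz and A.~Jansen, Quasinormal modes and strong cosmic censorship, Phys. Rev. Lett. \textbf{120}, 031103 (2018).

\bibitem{Dias} O.~J.~C.~Dias, H.~S.~Reall and J.~E.~Santos, Strong cosmic censorship for charged de Sitter black holes with a charged scalar field, arXiv:1808.04832.

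\bibitem{LinNing} F.-L.~Lin and B.~Ning, Violation of weak cosmic censorship in de Sitter space, arXiv:2405.07728.

\bibitem{Natario} J.~Nat\'ario and R.~Vicente, Test fields cannot destroy extremal de Sitter black holes, arXiv:1908.09854.

\bibitem{YY} D.~Yoshida and K.~Yoshimura, The first law and weak cosmic censorship for de Sitter black holes, Class. Quantum Grav.

\bibitem{Wu} P.-Y.~Wu, H.~Khodabakhshi and H.~L\"u, Weak cosmic censorship conjecture cannot be violated in gedanken experiments, arXiv:2408.09444.

\bibitem{LuWuLu} K.-P.~Lu, P.-Y.~Wu and H.~L\"u, Weak cosmic censorship conjecture in gedanken experiments at all orders, arXiv:2502.02639.

\bibitem{FYY} H.~Furugori, D.~Yoshida and K.~Yoshimura, Trapped surface as a cosmic censor, arXiv:2606.13592.

\bibitem{MarsSenovilla} M.~Mars and J.~M.~M.~Senovilla, Trapped surfaces and symmetries, Class. Quantum Grav. \textbf{20}, L293 (2003).

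\bibitem{BHKT} D.~R.~Brill, G.~T.~Horowitz, D.~Kastor and J.~Traschen, Testing cosmic censorship with black hole collisions, Phys. Rev. D \textbf{49}, 840 (1994), arXiv:gr-qc/9307014.

\bibitem{Romans} L.~J.~Romans, Supersymmetric, cold and lukewarm black holes in cosmological Einstein-Maxwell theory, Nucl. Phys. B \textbf{383}, 395 (1992).

\bibitem{BrillHayward} D.~R.~Brill and S.~A.~Hayward, Global structure of a black-hole cosmos and its extremes, arXiv:gr-qc/9304007.

\bibitem{CDGH} P.~T.~Chru\'sciel, E.~Delay, G.~J.~Galloway and R.~Howard, Regularity of horizons and the area theorem, Ann. Henri Poincar\'e \textbf{2}, 109 (2001).

\bibitem{HawkingEllis} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~4.5.

\bibitem{Penrose73} R.~Penrose, Naked singularities, Ann. N.Y. Acad. Sci. \textbf{224}, 125 (1973).

\bibitem{Tod} K.~P.~Tod, Penrose's quasi-local mass and the isoperimetric inequality for static black holes, Class. Quantum Grav. \textbf{2}, L65 (1985).

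\bibitem{MarsSoria} M.~Mars and A.~Soria, On the Penrose inequality along null hypersurfaces, arXiv:1511.06242.

\bibitem{BonnorVaidya} W.~B.~Bonnor and P.~C.~Vaidya, Spherically symmetric radiation of charge in Einstein-Maxwell theory, Gen. Relativ. Gravit. \textbf{1}, 127 (1970).

\bibitem{Ori} A.~Ori, Charged null fluid and the weak energy condition, Class. Quantum Grav. \textbf{8}, 1559 (1991).

\bibitem{Israel} W.~Israel, Singular hypersurfaces and thin shells in general relativity, Nuovo Cim. B \textbf{44}, 1 (1966).

\bibitem{DD} M.~Del Pino and J.~Dolbeault, Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions, J. Math. Pures Appl. \textbf{81}, 847 (2002).

\bibitem{Case} J.~S.~Case, A Yamabe-type problem on smooth metric measure spaces, arXiv:1306.4358.

\bibitem{Demange} J.~Demange, Improved Gagliardo-Nirenberg-Sobolev inequalities on manifolds with positive curvature, J. Funct. Anal. \textbf{254}, 593 (2008).

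\bibitem{ST} G.~Savar\'e and G.~Toscani, The concavity of R\'enyi entropy power, IEEE Trans. Inf. Theory \textbf{60}, 2687 (2014).

\end{thebibliography}

\end{document}
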